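\documentclass[english,titlepage=false]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ou}{\overline{u}}
\newcommand{\oc}{\overline{c}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\setkomafont{disposition}{\normalcolor\bfseries}

\begin{document}
\begin{center}
{\Large The Nonlocal Allen-Cahn Equation and Mean Curvature Flow:\\ The Optimal Range of the Kernel Parameter}
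\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent\textbf{Abstract.}
We determine the sharp interface limit of the nonlocal Allen-Cahn equation with a $W^{1,1}$-kernel for every limiting ratio $\lambda\in[0,\infty]$ of the kernel range $\eta$ to the interface thickness $\eps$, on the torus in any dimension $n\geq2$. The limit is $V=\mu(\lambda)H$, where $\mu(\lambda)=1$ only for $\lambda=0$, and $\mu(\lambda)=0$ precisely for $\lambda\geq\lambda_*$, an explicit threshold. Below the threshold we prove error estimates of any order $\eps^{M+\frac12}$, uniformly as $\eta/\eps\to0$. Abels, Hurm and Moser obtained such estimates for $\eta\leq c\eps^{16+M+\frac12}$ with the approximate solution of the local equation. For that approximate solution we show that the optimal condition is $\eta=\Oc(\eps^{(M+3)/2})$. The main tools are an asymptotic expansion and a spectral estimate for the nonlocal operator itself.
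\end{abstract}

\section{Introduction}\label{sec_intro}
On the torus $\T^n$, $n\geq2$, we study the nonlocal Allen-Cahn equation
\begin{alignat}{2}
\partial_tc_\eps+\Lc_\eta c_\eps+\frac1{\eps^2}f'(c_\eps)&=0&\quad&\text{in }\T^n\times(0,\infty),\label{eq_AC1}\\
c_\eps|_{t=0}&=c_{0,\eps}&&\text{in }\T^n.\label{eq_AC2}
\end{alignat}
The potential $f$ has two wells of the same depth at $\pm1$, and $\eps>0$ measures the width of the transition layer between them. The second parameter $\eta>0$ is the range of the operator
\[
\Lc_\eta\psi(x):=\frac1{\eta^2}\int_{\R^n}J(z)\big(\psi(x)-\psi(x+\eta z)\big)\,dz .
\]
The radial kernel $J\geq0$ is normalized so that $\Lc_\eta\to\Lc_0:=-\Delta$ as $\eta\to0$. The precise assumptions \ref{A1}--\ref{A3} below are in force throughout.

For $\eta=0$ the layer moves by mean curvature, $V=H$, in the limit $\eps\to0$. We refer to de Mottoni, Schatzman \cite{dMS} and Chen \cite{Chen92} for smooth flows, and to Evans, Soner, Souganidis \cite{ESS} for flows with singularities. Abels, Hurm, Moser \cite{AHM} treated \eqref{eq_AC1} for $n\in\{2,3\}$ as a perturbation of this case. They proved that $c_\eps$ stays $\eps^{M+\frac12}$-close to the local approximate solution of order $M\geq3$, and for short times also if $M=2$, provided that
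\begin{equation}\label{eq_old}
\eta\leq c\,\eps^{16+M+\frac12}
\end{equation}
and the initial values are well prepared and obey certain $H^3$-bounds.

For a fixed ratio $\eta/\eps$ there is an older theory based on barriers. De Masi, Orlandi, Presutti, Triolo \cite{DOPT} and Katsoulakis, Souganidis \cite{KS} derived motion by a multiple of the mean curvature from the mean field equation of Ising models. For \eqref{eq_AC1} such a law was found formally by Fife, Wang \cite{FW}. Convergence theorems for nonlocal reaction-diffusion equations are due to Barles, Souganidis \cite{BS} and Imbert, Souganidis \cite{IS}; in the latter work the existence of regular travelling waves and correctors is a hypothesis. Such waves need not exist. For weak coupling, one-dimensional waves are discontinuous and pinned, see Bates, Fife, Ren, Wang \cite{BFRW} and also \cite{Chen97,AFSS}, and there are discontinuous equilibria in higher dimensions \cite{BC}.

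Our aim is to replace \eqref{eq_old} by optimal conditions. They are expressed in terms of
\[
\lambda:=\frac\eta\eps,\qquad a:=\int_{\R^n}J\,dz,\qquad\alpha:=\max_{[-1,1]}(-f'')>0,\qquad\lambda_*:=\sqrt{a/\alpha}.
\]
Let $L_\lambda$ be the operator $\Lc_\lambda$ acting on functions of one real variable. For $0\leq\lambda<\lambda_*$ there is a unique increasing solution $\theta_\lambda$ of
\begin{equation}\label{eq_profile}
L_\lambda\theta_\lambda+f'(\theta_\lambda)=0\quad\text{in }\R,\qquad\theta_\lambda(\pm\infty)=\pm1,\qquad\theta_\lambda(0)=0,
\end{equation}
cf.~Theorem \ref{th_profile}. We define
\begin{equation}\label{eq_mu}
\mu(\lambda):=\frac{1}{2\|\theta_\lambda'\|_{L^2(\R)}^2}\int_\R\int_{\R^n}J(z)z_1^2\,\theta_\lambda'(\rho)\,\theta_\lambda'(\rho+\lambda z_n)\,dz\,d\rho\quad\text{for }\lambda<\lambda_*,
\end{equation}
and $\mu(\lambda):=0$ for $\lambda\in[\lambda_*,\infty]$. By Corollary \ref{th_mu}, $\mu$ is continuous, $\mu(0)=1$, and $0<\mu<1$ on $(0,\lambda_*)$. We call $\Lambda>0$ and $R_0\geq1$ \emph{admissible} if
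\[
f'(-R_0)\leq0\leq f'(R_0)\qquad\text{and}\qquad a+\Lambda^2f''>0\ \text{ on }[-R_0,R_0].
\]
Every $\Lambda<\lambda_*$ is admissible together with some $R_0>1$, and every $R_0$ with the first property is admissible together with a small $\Lambda$. For $f(u)=\frac14(1-u^2)^2$ all $\Lambda<\lambda_*=\sqrt a$ and $R_0\geq1$ are admissible.

\begin{Theorem}[\textbf{Convergence}]\label{th_conv}
Let the closed hypersurfaces $\Gamma_t=\partial\Omega_t^\pm\subset\T^n$, $t\in[0,T_0]$, move smoothly by mean curvature, and let $d$, $\Gamma_t(\delta)$, $\nabla_\tau$, $\partial_n$ be as in Section \ref{sec_notation}. Let $M\geq1$ be an integer, $R>0$, and let $\Lambda,R_0$ be admissible. We write $\mu=\mu(\lambda)$.

There are $\eps_0,C>0$ and smooth functions $c^A_{\eps,\lambda}$ on $\T^n\times[0,T_0/\mu]$ for $\eps\in(0,\eps_0]$, $\lambda\in[0,\Lambda]$, which satisfy
\begin{equation}\label{eq_shape}
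c^A_{\eps,\lambda}(x,t)=\theta_\lambda\Big(\frac{d(x,\mu t)}\eps+\Oc(1)\Big)+\Oc(\eps)
\end{equation}
uniformly, with the following properties. Let $\eps\leq\eps_0$, $0<\eta\leq\Lambda\eps$, $\lambda=\eta/\eps$ and $|c_{0,\eps}|\leq R_0$. Let $c_\eps$ solve \eqref{eq_AC1}--\eqref{eq_AC2} and set $\oc_\eps:=c_\eps-c^A_{\eps,\lambda}$.
\begin{enumerate}
\item For all $t\in[0,T_0/\mu]$ we have $\|\oc_\eps(t)\|_\infty\leq C(\|\oc_\eps(0)\|_\infty+\eps^M)$.
\item Let $M>\max\{2,\frac n2\}$ and $T=T_0/\mu$. If $\|\oc_\eps(0)\|_{L^2(\T^n)}\leq R\eps^{M+\frac12}$, then
\begin{equation}\label{eq_L2}
\sup_{t\in[0,T]}\|\oc_\eps(t)\|_{L^2(\T^n)}\leq C\eps^{M+\frac12}.
\end{equation}
If in addition $c_{0,\eps}\in H^1(\T^n)$ and $\eta\|\nabla\oc_\eps(0)\|_{L^2(\T^n)}\leq R\eps^{M+\frac12}$, then
\begin{equation}\label{eq_H1}
\int_0^T\Big(\int_{\T^n\setminus\Gamma_{\mu t}(\delta)}|\nabla\oc_\eps|^2\,dx+\int_{\Gamma_{\mu t}(\delta)}|\nabla_\tau\oc_\eps|^2+\eps^2|\partial_n\oc_\eps|^2\,dx\Big)dt\leq C\eps^{2M+1}.
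\end{equation}
\item For $M=2$ and $n\leq3$, assertion 2 is true with some $T>0$ independent of $\eps$ and $\eta$.
\end{enumerate}
\end{Theorem}

The function $c^A_{\eps,0}$ is the usual approximate solution of the local equation. If one compares with it, as in \cite{AHM}, then the exact substitute for \eqref{eq_old} is the following.

\begin{Theorem}[\textbf{Optimal Exponent}]\label{th_exponent}
If $\eta\leq R\eps^{\frac{M+3}2}$ and $\eps$ is small, then assertions 2 and 3 of Theorem \ref{th_conv} remain true with $\oc_\eps:=c_\eps-c^A_{\eps,0}$ and with $\mu$ replaced by $1$.

Conversely, let $H\not\equiv0$ on $\Gamma_0$ and $c_{0,\eps}=c^A_{\eps,0}(0)$. If $\eta=\eta(\eps)>0$ is such that $c_\eps-c^A_{\eps,0}$ satisfies \eqref{eq_L2} for some $C>0$, $T\in(0,T_0]$ and all small $\eps$, then $\eta=\Oc(\eps^{\frac{M+3}2})$.
\end{Theorem}

The last theorem covers all ratios, unprepared initial values and all times. It shows that the bound $\Lambda<\lambda_*$ cannot be improved, because from $\lambda_*$ on the interface does not move. Let $I_\pm$ be the open interval attracted to $\pm1$ by the equation $y'=-f'(y)$. The level set flow is recalled in Section \ref{sec_all}.

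\begin{Theorem}[\textbf{Limit for All Ratios}]\label{th_all}
Let $\eta/\eps\to\lambda\in[0,\infty]$ along a sequence $\eps\to0$, and let $y_-\leq c_{0,\eps}\leq y_+$ with fixed $y_\pm\in I_\pm$. Let $\Omega\subset\T^n$ be open, and assume that for every compact $E\subset\Omega$ there is $y\in I_+$ with $c_{0,\eps}\geq y$ on $E$ for small $\eps$. If $(Z_t)_{t\geq0}$ is the level set flow of $\T^n\setminus\Omega$, then
\[
c_\eps\to1\quad\text{locally uniformly in }\{(x,t):t>0,\ x\notin Z_{\mu(\lambda)t}\}.
\]
The symmetric statement holds for the phase $-1$.
\end{Theorem}

\begin{Remark}\upshape
\begin{enumerate}
\item Theorem \ref{th_exponent} contains \cite[Theorem 1.1]{AHM}. Indeed, \eqref{eq_old} and the bound $\|c_{0,\eps}\|_{H^1}\leq C\eps^{-2}$ assumed there imply our condition on $\nabla\oc_\eps(0)$. No $H^2$- or $H^3$-bounds are needed. For $M=3$ the range $\eta\lesssim\eps^{19.5}$ becomes $\eta\lesssim\eps^3$ in Theorem \ref{th_exponent} and $\eta\leq\Lambda\eps$ in Theorem \ref{th_conv}.
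\item By Theorem \ref{th_all}, a nonstationary smooth flow $V=H$ is obtained in the limit if and only if $\eta=o(\eps)$.
\item For a fixed ratio in $(0,\lambda_*)$, the conclusion of Theorem \ref{th_all} and the Green-Kubo formula \eqref{eq_mu} are essentially those of \cite{BS,IS}. What we add to these works are the error estimates, the uniformity down to $\lambda=0$, and the whole range $\lambda\geq\lambda_*$ including the critical ratio.
\end{enumerate}
\end{Remark}

Section \ref{sec_prelim} collects some inequalities and develops the one-dimensional theory with constants uniform in $\lambda$. In Section \ref{sec_AC} we construct the approximate solution and prove the spectral estimate. Theorems \ref{th_conv}, \ref{th_all} and \ref{th_exponent} are then shown in Sections \ref{sec_conv}, \ref{sec_all} and \ref{sec_exponent}.

\section{Preliminaries}\label{sec_prelim}
\subsection{Notation}\label{sec_notation}
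On $\R$ and on $\T^n$ we write $\|\cdot\|_p$ for the $L^p$-norm, $\|\cdot\|:=\|\cdot\|_2$, and $\langle\cdot,\cdot\rangle$ for the scalar product. By interpolation, the topology of the Schwartz space $\Sc=\Sc(\R)$ is generated by the norms
\[
\|v\|_{(k)}:=\|v\|_{H^k(\R)}+\|(1+|\rho|)^kv\|_\infty,\qquad k\geq1 .
\]
A family $(v_\lambda)_{\lambda\in[0,\Lambda]}$ in a Fr\'echet space is called \emph{regular} if $\{\lambda^{-2}(v_\lambda-v_0):0<\lambda\leq\Lambda\}$ is bounded. A function is $\Oc(\eps^\infty)$ if it and all its derivatives are $\Oc(\eps^k)$ for every $k$.

Let $\T^n$ be the disjoint union of $\Gamma_t$ and the open sets $\Omega_t^\pm$, which need not be connected. Then $d(\cdot,t)$ is the signed distance to $\Gamma_t$, positive in $\Omega_t^+$, and $\Gamma_t(\delta):=\{|d(\cdot,t)|<\delta\}$. The corresponding sets in space-time are $\Gamma$ and $\Gamma(\delta)$. We fix $\delta>0$ so small that $d$ and the nearest point projection $s$ are smooth on $\overline{\Gamma(2\delta)}$. There we put $\nu:=\nabla d$, $\partial_n:=\nu\cdot\nabla$ and $\nabla_\tau:=\nabla-\nu\partial_n$. Functions on $\Gamma$ are extended constantly along normals. Mean curvature flow means $\partial_td=\Delta d$ on $\Gamma$, and $|\nabla d|=1$ implies
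\begin{equation}\label{eq_d}
D^2d\,\nu=0,\qquad\partial_n\partial_td=0,\qquad\partial_n\Delta d=-|D^2d|^2 .
\end{equation}
We fix $\chi\in C_0^\infty((-\delta,\delta))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-\frac\delta2,\frac\delta2]$, and set
\[
\nabla^\eps:=P_\eps\nabla,\qquad P_\eps:=\mathrm{Id}-(1-\eps)\chi(d)\,\nu\otimes\nu .
\]
The derivatives of $P_\eps$ are bounded uniformly in $\eps\in(0,1)$. Moreover $\eps|\nabla\psi|\leq|\nabla^\eps\psi|\leq|\nabla\psi|$, and $|\nabla^\eps\psi|^2$ dominates both integrands in \eqref{eq_H1}.

\subsection{Assumptions}
The following hypotheses are implied by those of \cite{AHM}.
\begin{enumerate}[label=\textnormal{(A.\arabic*)}]
\item\label{A1} $n\geq2$ and $\T^n=\R^n/(2\pi\Z)^n$.
\item\label{A2} $J\in W^{1,1}(\R^n)$ is nonnegative, radial, supported in the ball $B_\pi$, and $\int J(z)z_1^2\,dz=2$.
\item\label{A3} $f\in C^\infty(\R)$, $f(\pm1)=f'(\pm1)=0$, $f''(\pm1)>0$, and $f>0$ in $(-1,1)$.
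\end{enumerate}
We fix $\gamma>0$ and $b\in(0,\frac14)$ such that $f''(u)\geq\gamma$ whenever $||u|-1|\leq2b$.

As a radial $W^{1,1}$-function, $J$ is continuous away from $0$, and hence bounded below by a positive constant on some annulus. Therefore its marginal $j(\zeta):=\int_{\R^{n-1}}J(z',\zeta)\,dz'$ is positive near $0$. It is also even and belongs to $W^{1,1}(\R)\subset L^\infty(\R)$. We set
\begin{gather*}
\Kc_\eta\psi(x):=\int J(z)\psi(x+\eta z)\,dz,\qquad K_\lambda v(\rho):=\int j(\zeta)v(\rho+\lambda\zeta)\,d\zeta,\\
\tilde K_\lambda v(\rho):=\frac12\int J(z)z_1^2\,v(\rho+\lambda z_n)\,dz .
\end{gather*}
Thus $\Lc_\eta=\eta^{-2}(a-\Kc_\eta)$, $L_\lambda=\lambda^{-2}(a-K_\lambda)$ and $\mu(\lambda)\|\theta_\lambda'\|^2=\langle\tilde K_\lambda\theta_\lambda',\theta_\lambda'\rangle$. By Taylor's formula,
\[
\ell_\lambda[F]:=\frac1{\lambda^2}\int J(z)\big(F(0)-F(\lambda z)\big)dz=-\int J(z)\int_0^1(1-\vartheta)D^2F(\vartheta\lambda z)[z,z]\,d\vartheta\,dz .
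\]
The last expression also defines $\ell_0[F]=-\Delta F(0)$. As $J$ is even,
\begin{equation}\label{eq_ell}
|\ell_\lambda[F]|\leq C\sup_{|y|\leq\pi\lambda}|D^2F|,\qquad|\ell_\lambda[F]-\ell_0[F]|\leq C\lambda^2\sup_{|y|\leq\pi\lambda}|D^4F| .
\end{equation}
Note that $\eps^2\Lc_{\lambda\eps}\psi(x)=\ell_\lambda[y\mapsto\psi(x+\eps y)]$ and $L_\lambda v(\rho)=\ell_\lambda[y\mapsto v(\rho+y_n)]$.

\subsection{Inequalities}
The first two lemmas take over the role of the nonlocal Ehrling inequality of \cite{AHM}.

\begin{Lemma}[\textbf{G\aa rding Inequality}]\label{th_garding}
Let $\Lambda<\lambda_*$. There are $\gamma_1\in(0,\gamma]$ and $\Xi,C>0$ such that for all $\lambda\in[0,\Lambda]$ the symbol $\Psi_\lambda\geq0$ of $L_\lambda$ satisfies $\Psi_\lambda(\xi)\geq\alpha+\gamma_1$ for $|\xi|\geq\Xi$. If $A=L_\lambda+q$ with a bounded function $q\geq-\alpha$, then for $v\in H^3(\R)$
\begin{equation}\label{eq_garding}
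\gamma_1\|v\|^2\leq\langle Av,v\rangle+C\|v\|_{H^{-1}}^2,\qquad\|v'\|\leq C(\|Av'\|+\|v\|).
\end{equation}
\end{Lemma}
\begin{proof}
We have $\Psi_0(\xi)=\xi^2$ and $\Psi_\lambda(\xi)=\lambda^{-2}\Psi_1(\lambda\xi)$, where $\Psi_1(\xi)=\int j(\zeta)(1-\cos\zeta\xi)\,d\zeta$. The function $\Psi_1$ is positive for $\xi\neq0$, behaves like $\xi^2$ at $0$, and tends to $a$ at infinity. Choose $\gamma_1$ with $(\alpha+\gamma_1)\Lambda^2<a$. Then $\Psi_1(\xi)\geq\min\{\xi^2/C,(\alpha+\gamma_1)\Lambda^2\}$, and so $\Psi_\lambda(\xi)\geq\min\{\xi^2/C,\alpha+\gamma_1\}$. Plancherel's theorem gives the first inequality for $v\in H^2(\R)$. Applying it to $v'$ gives the second.
\end{proof}

\begin{Lemma}[\textbf{Smoothing}]\label{th_smoothing}
For $\kappa>0$ there is $k\in C_0^\infty(B_\pi)$ with $k\geq0$, $\int k=1$ and $k+|\nabla k|\leq CJ$ such that $S_\eta\psi(x):=\int k(z)\psi(x+\eta z)\,dz$ satisfies
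\begin{equation}\label{eq_ehrling}
\|\Kc_\eta\psi\|_p\leq\kappa\|\psi\|_p+a\|S_\eta\psi\|_p\quad\text{for all }\eta>0,\ p\geq1,\ \psi\in L^p(\T^n).
\end{equation}
Moreover, with $C$ independent of $\eps,\eta,t$, we have for $\psi\in H^1(\T^n)$
\begin{equation}\label{eq_commutator}
\|\nabla^\eps\Kc_\eta\psi-\Kc_\eta\nabla^\eps\psi\|+\|\nabla^\eps S_\eta\psi-S_\eta\nabla^\eps\psi\|\leq C\|\psi\| .
\end{equation}
\end{Lemma}
\begin{proof}
Take $z_0\neq0$ with $J(z_0)>0$. Let $k_0$ be a mollifier with support so small that $\|J-J*k_0\|_1\leq\kappa$ and $J$ is bounded below by a positive constant on the support of $k:=k_0(\cdot-z_0)$. Then \eqref{eq_ehrling} follows from $\int(J*k_0)(z)\psi(x+\eta z)\,dz=\Kc_\eta S_\eta\psi(x-\eta z_0)$ and Young's inequality. Estimate \eqref{eq_commutator} is Friedrichs' lemma: the first difference equals
\[
\int J(z)\,\frac{P_\eps(x)-P_\eps(x+\eta z)}\eta\,\nabla_z[\psi(x+\eta z)]\,dz,
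\]
and integration by parts bounds it by $C\int(J+|\nabla J|)(z)|\psi(x+\eta z)|\,dz$. The same applies to $k$.
\end{proof}

\begin{Lemma}[\textbf{Interpolation}]\label{th_GN}
Let $2<p\leq2+\frac4n$ and $\beta:=\frac n2(p-2)\leq2$. Then
\[
\|\psi\|_p^p\leq C\eps^{1-\frac p2}\|\psi\|^{p-\beta}\big(\|\psi\|+\|\nabla^\eps\psi\|\big)^\beta\quad\text{for all }\psi\in H^1(\T^n),\ t\in[0,T_0].
\]
\end{Lemma}
\begin{proof}
Use a partition of unity independent of $\eps$. Where $\chi(d)=0$, the claim follows from the Gagliardo-Nirenberg inequality $\|\psi\|_p^p\leq C\|\psi\|^{p-\beta}\|\nabla\psi\|^\beta$ on $\R^n$. In a chart $(s,r)$ of $\Gamma_t(2\delta)$ with $r=d$, apply this inequality to $(s,\rho)\mapsto\psi(s,\eps\rho)$.
\end{proof}

We also need the ground state representation, cf.~Frank, Seiringer \cite{FS}. If $\phi>0$, $\Kc_\eta\phi/\phi$ is bounded and $\psi=\phi w\in L^2$, then expanding the square shows
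\begin{equation}\label{eq_ground}
\langle\Lc_\eta\psi,\psi\rangle=\int\frac{\Lc_\eta\phi}\phi\psi^2\,dx+\frac1{2\eta^2}\iint J(z)\phi(x)\phi(x+\eta z)|w(x+\eta z)-w(x)|^2\,dz\,dx .
\end{equation}
The same identity holds for $L_\lambda$ on $\R$.

\subsection{Results for the One-Dimensional Equation}
Let $\lambda>0$ and let $U$ be bounded and nondecreasing. Then $K_\lambda U(\rho)=aU(-\infty)+\int\Pi(\rho-\rho')\,dU(\rho')$ with $\Pi(\rho):=\int_{-\rho/\lambda}^\infty j$. Since $\Pi(\rho)+\Pi(-\rho)=a$, we obtain
\begin{equation}\label{eq_id1}
\int_\R K_\lambda U\,dU=\frac a2\big(U(\infty)^2-U(-\infty)^2\big).
\end{equation}
In particular,
\begin{equation}\label{eq_id2}
\int_\R L_\lambda U\,dU=0\quad\text{if $U$ is continuous.}
\end{equation}
With $g(u):=au+\lambda^2f'(u)$, the equation $L_\lambda U+f'(U)=0$ reads $g(U)=K_\lambda U$. We have $g'>0$ on $[-1,1]$ if and only if $\lambda<\lambda_*$.

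\begin{Lemma}[\textbf{The Threshold}]\label{th_threshold}
Let $\lambda>0$ and let $W:\R\to[-1,1]$ be nondecreasing with $W'\in L^2(\R)$, $W(0)=1-b$ and $L_\lambda W+f'(W)=0$ on $\{W<1\}$. Then $W(\pm\infty)=\pm1$ and $\lambda<\lambda_*$.
\end{Lemma}
\begin{proof}
The limit $W(\infty)\in[1-b,1]$ is a zero of $f'$, so it equals $1$. We multiply the equation by $W'$. By \eqref{eq_id2} we get $f(W(-\infty))=0$, hence $W(-\infty)=-1$.

Suppose that $\lambda\geq\lambda_*$. Then $g'(u_0)=0$ for some $u_0\in(-1,1)$. Let $\rho_*:=\max\{W=u_0\}$. Since $j>0$ near $0$, the continuous function $K_\lambda W'$ is positive at $\rho_*$. Almost everywhere near $\rho_*$ we therefore have
\[
C^{-1}\leq K_\lambda W'=g'(W)W'\leq C|W-u_0|\,W'\leq C|\rho-\rho_*|^{\frac12}W' .
\]
This contradicts $W'\in L^2(\R)$.
\end{proof}

For a fixed $\lambda$, standing waves are well understood, cf.~\cite{BFRW,Chen97,AB}. Since we need estimates that are uniform as $\lambda\to0$, we give a complete proof.

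\begin{Theorem}[\textbf{Optimal Profile}]\label{th_profile}
For $0\leq\lambda<\lambda_*$, problem \eqref{eq_profile} has exactly one nondecreasing solution. It is smooth and $\theta_\lambda'>0$. Let $\Lambda<\lambda_*$ and $A_\lambda:=L_\lambda+f''(\theta_\lambda)$.
\begin{enumerate}
\item The family $(\theta_\lambda-\theta_0)_{\lambda\in[0,\Lambda]}$ is continuous and regular in $\Sc$.
\item For $F\in\Sc$ with $\langle F,\theta_\lambda'\rangle=0$ there is a unique $v\in\Sc$ with $A_\lambda v=F$ and $v(0)=0$. It satisfies $\|v\|_{(k)}\leq C_k\|F\|_{(k)}$ for all $k\geq1$, uniformly in $\lambda\in[0,\Lambda]$.
\end{enumerate}
\end{Theorem}
\begin{proof}
For $\lambda=0$, existence, uniqueness, $\theta_0'>0$ and $\ker A_0=\R\theta_0'$ are classical. In the first two steps let $\lambda>0$.

\medskip\noindent1. \textbf{Existence.} Consider the map that sends a nondecreasing $U:\R\to[-1,1]$ to the function equal to $g^{-1}(K_\lambda U)$ on $(-N,N)$ and to $\operatorname{sgn}\rho$ elsewhere. It preserves order and monotonicity, so iteration starting from $-1$ yields a fixed point. We translate it so that it passes the level $1-b$ at $0$, and let $N\to\infty$. Helly's theorem gives a nondecreasing $U$ with $g(U)=K_\lambda U$ on an unbounded interval $(\rho_-,\rho_+)$, with $U=-1$ to the left and $U=1$ to the right of it. As in Lemma \ref{th_threshold}, $U(\infty)=1$. With $l:=U(-\infty)\leq1-b$, identity \eqref{eq_id1} reads
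\[
\int_\R K_\lambda U\,dU=\int_l^1g(u)\,du+\lambda^2f(l).
\]
If $\rho_+<\infty$ and $u_*:=U(\rho_+-)$, this means $\int_{u_*}^1(g(u_*)-g(u))\,du=\lambda^2f(l)\geq0$, whence $u_*=1$. At the first point where $U$ reaches $1$ we then have $a=g(1)=K_\lambda U<a$, which is absurd. If $\rho_->-\infty$ and $u_*:=U(\rho_-+)$, then $l=-1$ and $\int_{-1}^{u_*}(g(u_*)-g(u))\,du=0$. So $u_*=-1$, with the analogous contradiction. Hence the interval is $\R$, $f(l)=0$ and $l=-1$. A translate $\theta$ of $U$ solves \eqref{eq_profile}.

Because $j\in W^{1,1}$, the operator $K_\lambda$ gains one derivative. Thus every nondecreasing solution $\theta=g^{-1}(K_\lambda\theta)$ is smooth with bounded derivatives, and $\theta'=K_\lambda\theta'/g'(\theta)$ lies in every $H^k(\R)$. The last formula shows that the zero set of $\theta'$ is open, so it is empty.

\medskip\noindent2. \textbf{Uniqueness.} Let $\theta,\tilde\theta$ be two solutions, both of modulus at least $1-b$ for $|\rho|\geq\rho_0$, and let $w_\sigma:=\theta(\cdot+\sigma)-\tilde\theta$. At a negative minimum $\rho$ of $w_\sigma$ we have $f'(\theta(\rho+\sigma))\geq f'(\tilde\theta(\rho))$. As $f'$ increases strictly near $\pm1$, this forces $-\rho_0<\rho<\rho_0-\sigma$. Therefore $\sigma_*:=\inf\{\sigma:w_\sigma\geq0\}$ lies in $[0,2\rho_0]$, and $w_{\sigma_*}\geq0$ has a zero. At each zero $K_\lambda w_{\sigma_*}=0$, so the zero set is open. Thus $w_{\sigma_*}\equiv0$ and $\sigma_*=0$.

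\medskip\noindent3. \textbf{Uniform estimates.} Let $\lambda\in[0,\Lambda]$ and $\theta=\theta_\lambda$. From $A_\lambda\theta'=0$, $\|\theta'\|_{H^{-1}}\leq C\|\theta'\|_1=2C$ and \eqref{eq_garding} we get $\|\theta'\|\leq C$. Next, $A_\lambda\theta''=-f'''(\theta)(\theta')^2$ gives $\|\theta''\|\leq C(1+\|\theta''\|^{1/2})$. If $\theta'$ is bounded in $H^{k-1}$ with $k\geq2$, then the differentiated equation bounds $\|A_\lambda\theta^{(k+1)}\|$. By \eqref{eq_garding} and induction, $\theta_\lambda'$ is bounded in every $H^k$.

Given a sequence of such profiles, translate them so that they equal $1-b$ at $0$. A subsequence converges in $C^\infty_{\rm loc}$, and the limit joins $-1$ to $1$. This follows from Lemma \ref{th_threshold} or, if the limit of $\lambda$ is $0$, from the constancy of $\frac12(W')^2-f(W)$. Consequently there is $\rho_0$ independent of $\lambda$ with $|\theta_\lambda|\geq1-b$ for $|\rho|\geq\rho_0$.

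For $v\in H^3(\R)$ we deduce
\begin{equation}\label{eq_decay}
\|(1+|\rho|)^kv\|_\infty\leq C_k\big(\|(1+|\rho|)^kA_\lambda v\|_\infty+\|v\|_\infty\big).
\end{equation}
Indeed, $w:=(N^2+\rho^2)^{-k/2}$ satisfies $|L_\lambda w|\leq\frac\gamma2w$ for large $N$ by \eqref{eq_ell}. If $m$ is a large multiple of the bracket, then $mw\pm v\geq0$ on $[-\rho_0,\rho_0]$ and $A_\lambda(mw\pm v)\geq0$ elsewhere. So $mw\pm v$ has no negative minimum.

By \eqref{eq_decay}, $\theta_\lambda'$ and hence $\theta_\lambda-\theta_0$ are bounded in $\Sc$. Bounded subsets of $\Sc$ are relatively compact, so uniqueness implies continuity in $\lambda$.

\medskip\noindent4. \textbf{The linearized equation.} Identity \eqref{eq_ground} with $\phi=\theta_\lambda'$ shows that the kernel of $A_\lambda$ in $L^2$ is $\R\theta_\lambda'$. We claim that $\|v\|\leq C\|A_\lambda v\|$ for $v\perp\theta_\lambda'$, uniformly in $\lambda$. Otherwise there are $\lambda_m\to\lambda$ and $v_m\perp\theta_{\lambda_m}'$ with $\|v_m\|=1$ and $A_{\lambda_m}v_m\to0$. Each weak limit of $(v_m)$ lies in $\ker A_\lambda$ and is orthogonal to $\theta_\lambda'$, so $v_m\rightharpoonup0$. Let $\tilde v_m$ be the part of $v_m$ with frequencies $|\xi|\geq\Xi$. Then $v_m-\tilde v_m\to0$ boundedly and pointwise, and Lemma \ref{th_garding} yields the contradiction
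\[
\langle A_{\lambda_m}v_m,v_m\rangle\geq(\alpha+\gamma_1)\|\tilde v_m\|^2+\gamma_1-(\alpha+\gamma_1)\int_{-\rho_0}^{\rho_0}v_m^2\,d\rho\geq\gamma_1-o(1).
\]
Since $A_\lambda$ is self-adjoint, $A_\lambda v=F$ has a solution with $\|v\|\leq C\|F\|$. It lies in every $H^k$; for $\lambda>0$ this follows from $g'(\theta_\lambda)v=K_\lambda v+\lambda^2F$. Differentiating the equation and using \eqref{eq_garding} and \eqref{eq_decay}, we find $\|v\|_{(k)}\leq C_k\|F\|_{(k)}$. Finally we subtract $v(0)\theta_\lambda'/\theta_\lambda'(0)$, noting that $\theta_\lambda'(0)\geq C^{-1}$ by continuity.

\medskip\noindent5. \textbf{Regularity in $\lambda$.} The function $v:=\theta_0-\theta_\lambda$ vanishes at $0$ and solves
\[
A_\lambda v=(L_\lambda-L_0)\theta_0-\big[f'(\theta_\lambda+v)-f'(\theta_\lambda)-f''(\theta_\lambda)v\big].
\]
Step 4 and \eqref{eq_ell} give $\|v\|_{(k)}\leq C_k(\lambda^2+\|v\|_{(k)}^2)$. As $v\to0$ in $\Sc$ for $\lambda\to0$, the last term can be absorbed for small $\lambda$. For the other $\lambda$, boundedness suffices.
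\end{proof}

\begin{Corollary}[\textbf{The Coefficient $\mu$}]\label{th_mu}
The function $\mu$ is continuous on $[0,\infty]$, satisfies $0<\mu<1$ on $(0,\lambda_*)$, and
\[
\mu(\lambda)=1-\lambda^2\,\frac{\|\theta_0''\|^2}{4\|\theta_0'\|^2}\int J(z)z_1^2z_n^2\,dz+\Oc(\lambda^4)\quad\text{as }\lambda\to0 .
\]
\end{Corollary}
\begin{proof}
On $[0,\lambda_*)$ everything follows from \eqref{eq_mu}, Theorem \ref{th_profile} and
\[
1-\mu(\lambda)=\frac1{4\|\theta_\lambda'\|^2}\int J(z)z_1^2\,\|\theta_\lambda'(\cdot+\lambda z_n)-\theta_\lambda'\|^2\,dz .
\]
Since $j$ is bounded, $\langle\tilde K_\lambda\theta_\lambda',\theta_\lambda'\rangle\leq C/\lambda$. Moreover $\|\theta_\lambda'\|\to\infty$ as $\lambda\uparrow\lambda_*$, because otherwise a sequence of translates would converge locally uniformly to a function excluded by Lemma \ref{th_threshold}. Hence $\mu(\lambda)\to0$ as $\lambda\uparrow\lambda_*$.
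\end{proof}

From the threshold on, a force of order $\eps$ only produces a speed $o(\eps)$. For pinning and speed-force relations of travelling waves see \cite{BFRW,AFSS}. We need the following form.

\begin{Lemma}[\textbf{Slow Subsolutions}]\label{th_slow}
Let $\lambda_\eps\to\lambda\in[\lambda_*,\infty)$, let $V,F,r>0$, and put $N:=r/\eps$. Let $m_\pm$ be the zeros of $f'+2F\eps$ near $\pm1$. For small $\eps$ there is a nondecreasing $U:\R\to\R$, of class $C^1$ on $[0,N]$, with $U=m_-$ on $(-\infty,0)$, $U=m_+$ on $[N,\infty)$ and
\[
-\eps VU'+L_{\lambda_\eps}U+f'(U)\leq-F\eps\quad\text{in }\R\setminus\{0,N\}.
\]
\end{Lemma}
\begin{proof}
We write $L=L_{\lambda_\eps}$.

\medskip\noindent1. \textbf{Construction.} For large $\Theta$ the operator $G[U]:=\Theta U-LU-f'(U)-2F\eps$ preserves order on functions with values in $[m_-,m_+]$, and $G[m_\pm]=\Theta m_\pm$. Let $\hat G:=G[U]$ on $[0,N)$ and $\hat G:=\Theta m_+$ on $[N,\infty)$. We map $U$ to the function equal to $m_-$ for $\rho<0$ and to $\int_0^\infty e^{-\Theta\vartheta}\hat G(\rho+\eps V\vartheta)\,d\vartheta$ for $\rho\geq0$. This map preserves order and monotonicity. Iteration from $m_-$ gives a fixed point $U$ of the stated form with
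\begin{equation}\label{eq_slow}
-\eps VU'+LU+f'(U)=-2F\eps\quad\text{in }(0,N).
\end{equation}

\noindent2. \textbf{Position of the layer.} We claim that $U(N/2)\geq1-b$ for small $\eps$. By the pigeonhole principle there is $\rho_1\in(0,N/4)$ with $U(\rho_1)-U(\rho_1-\pi\lambda_\eps)\leq C\eps$. The function $\hat U:=\max\{U,U(\rho_1)\}$ is continuous, and $|L\hat U-LU|\leq C\eps$ on $(\rho_1,\infty)$. We multiply \eqref{eq_slow} by $\hat U'$ and use \eqref{eq_id2} and $f\geq0$ on $[m_-,m_+]$. This gives
\[
\eps V\int_{\rho_1}^\infty(U')^2\,d\rho\leq C\eps+f(m_+)-f(U(\rho_1))\leq C\eps .
\]
If the claim fails along a sequence, then $U(\rho_2)=1-b$ for some $\rho_2\in(N/2,N)$, and $\rho_2-\rho_1\to\infty$. A subsequence of $U(\cdot+\rho_2)$ converges locally uniformly to some $W$ with $W'\in L^2(\R)$. Since $m_+\to1$, we can pass to the limit in \eqref{eq_slow} on $\{W<1\}$. This contradicts Lemma \ref{th_threshold}.

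\medskip\noindent3. \textbf{The exterior.} On $(N/2,N)$ the nonincreasing function $w:=m_+-U\geq0$ satisfies $Lw+\gamma w\leq\eps Vw'\leq0$. Hence
\[
(a+\lambda_\eps^2\gamma)\,w(\rho)\leq a\,w(\rho-\pi\lambda_\eps),
\]
and iteration gives $w(N-\pi\lambda_\eps)\leq Ce^{-N/C}$. Thus $LU\leq F\eps$ on $(N,\infty)$ for small $\eps$. On $(-\infty,0)$ we have $LU\leq0$. As $f'(m_\pm)=-2F\eps$, the lemma follows.
\end{proof}

\section{Solutions and Approximate Solutions of the Nonlocal Allen-Cahn Equation}\label{sec_AC}
\subsection{Existence, Comparison Principle and Generation of Phases}
Equation \eqref{eq_AC1} is an ordinary differential equation with locally Lipschitz right-hand side in the Banach space of bounded Borel functions on $\T^n$. So it has unique local solutions. A bounded Borel function $u$ is a \emph{subsolution} if
\[
t\mapsto u(x,t)+\int_0^t\big(\Lc_\eta u+\eps^{-2}f'(u)\big)(x,t')\,dt'
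\]
is nonincreasing for every $x$. This allows downward jumps in time. Supersolutions are defined symmetrically.

\begin{Lemma}[\textbf{Comparison}]\label{th_comparison}
If $u_1$ is a subsolution, $u_2$ is a supersolution and $u_1\leq u_2$ at $t=0$, then $u_1\leq u_2$.
\end{Lemma}
\begin{proof}
Let $w:=u_1-u_2$ and $m(t):=\sup_{\T^n\times[0,t]}w_+$. Where $w>0$, we have $-\Lc_\eta w-\eps^{-2}(f'(u_1)-f'(u_2))\leq C_{\eps,\eta}m$. If $w(x,t)>0$, we integrate from $\sup\{t'<t:w(x,t')\leq0\}$ to $t$. This yields $m(t)\leq C_{\eps,\eta}\int_0^tm$, so $m=0$.
\end{proof}

Under the assumptions of Theorem \ref{th_conv} it follows that $|c_\eps|\leq R_0$, and the solution is global. If $c_{0,\eps}\in H^1$, we can also solve the equation in $H^1\cap L^\infty$, where $\|\nabla c_\eps\|$ grows at most exponentially. Then $c_\eps\in C^1([0,\infty);H^1(\T^n))$.

\begin{Lemma}[\textbf{Generation}]\label{th_generation}
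Under the assumptions of Theorem \ref{th_all}, the solutions are global and uniformly bounded. Let $t_\eps:=\eps^{3/2}$. For small $\eps$ we have $|c_\eps|\leq1+\eps^2$ for $t\geq t_\eps$. If $\lambda<\infty$ and $E\subset\Omega$ is compact, then $c_\eps(\cdot,t_\eps)\geq1-\eps^2$ on $E$ for small $\eps$.
\end{Lemma}
\begin{proof}
Let $Y(\cdot\,;y)$ solve $Y'=-f'(Y)$, $Y(0)=y$. It tends to $\pm1$ exponentially if $y\in I_\pm$. Comparison with the solutions $Y(t/\eps^2;y_\pm)$ gives the first assertions. We may now change $f$ outside a large interval so that $f''$ is bounded. Choose $0\leq\psi\in C_0^\infty(\Omega)$ with $\psi\geq1$ on $E$, and $y\in I_+$ with $c_{0,\eps}\geq y$ on $\operatorname{supp}\psi$. Put
\[
w:=(y-y_-)\exp\big(C_1t/\eps^2-\psi/\eps\big).
\]
Since $\eta/\eps$ is bounded, \eqref{eq_ell} gives $\eps^2|\Lc_\eta w|\leq Cw$. Hence $Y(t/\eps^2;y)-w$ is a subsolution for $C_1\geq C+\|f''\|_\infty$, and it lies below $c_{0,\eps}$ at $t=0$. On $E\times\{t_\eps\}$ it exceeds $1-\eps^2$ for small $\eps$.
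\end{proof}

\subsection{Approximate Solution}
From here to the end of Section \ref{sec_conv} we are in the setting of Theorem \ref{th_conv}. We assume that $\eps$ is small, and all constants are independent of $\eps$, $\lambda\in[0,\Lambda]$ and $t\in[0,T_0]$. We write $\eta=\lambda\eps$ and $\theta=\theta_\lambda$, and note that $C^{-1}\leq\mu\leq1$. We use the time variable of the flow $\Gamma$, in which \eqref{eq_AC1} becomes
\[
\mathcal N[u]:=\mu\partial_tu+\Lc_\eta u+\eps^{-2}f'(u)=0 .
\]

A \emph{layer function} is a function $\psi=\chi(d)v(d/\eps,x,t)+\Oc(\eps^\infty)$, where $v$ stays in a bounded subset of $C^\infty(\overline{\Gamma(2\delta)};\Sc)$ as the parameters vary. Since $\nabla^\eps(d/\eps)=\nu$ for $|d|<\frac\delta2$, it satisfies
\begin{equation}\label{eq_layer}
|\psi|+|\nabla^\eps\psi|+|\nabla^\eps\nabla^\eps\psi|\leq C\omega,\quad\text{where }\omega:=(1+|d|/\eps)^{-1},\quad\|\omega\|\leq C\eps^{\frac12}.
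\end{equation}
The following ansatz is the one known from the local case, cf.~\cite{dMS,CHL}.

\begin{Theorem}[\textbf{Approximate Solution}]\label{th_approx}
There are regular families $h_0,\dots,h_{M-1}\in C^\infty(\Gamma)$ and $u_1,\dots,u_{M+1}\in C^\infty(\Gamma;\Sc)$ with the following property. Set
\begin{gather*}
h:=\sum_{k=0}^{M-1}\eps^kh_k,\qquad U:=\theta+\sum_{k=1}^{M+1}\eps^ku_k,\qquad\rho_\eps:=\frac d\eps+h,\\
u^A_\sigma:=\chi(d)\,U(\rho_\eps+\sigma,x,t)+(1-\chi(d))\operatorname{sgn}d\quad\text{for }|\sigma|\leq1,
\end{gather*}
as well as $u^A:=u^A_0$ and $r^A:=\mathcal N[u^A]$. Then
\begin{equation}\label{eq_remainder}
|r^A|+\eps|\nabla r^A|\leq C\eps^M\omega,\qquad|\partial_\sigma\mathcal N[u^A_\sigma]|\leq C .
\end{equation}
\end{Theorem}
\begin{proof}
1. \textbf{The inner equation.} For $|d|\geq\frac\delta8$ we have $u^A_\sigma=\operatorname{sgn}d+\Oc(\eps^\infty)$. So \eqref{eq_remainder} holds for $|d|\geq\frac\delta4$ by \eqref{eq_ell}. For $|d|<\frac\delta4$ we have $\eps^2\mathcal N[u^A_\sigma]=\Rc(\eps,\rho_\eps+\sigma,x,t)$, where
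\begin{align*}
\Rc&:=\mu(\eps\partial_td+\eps^2\partial_th)\partial_\rho U+\mu\eps^2\partial_tU+f'(U)+\ell_\lambda\big[y\mapsto U(\rho+\Phi(y),x+\eps y,t)\big],\\
\Phi(y)&:=\int_0^1\nabla d(x+\vartheta\eps y,t)\cdot y\,d\vartheta+h(x+\eps y,t)-h(x,t).
\end{align*}
Here $\Rc$ is a smooth $\Sc$-valued function of $(x,t)\in\overline{\Gamma(\delta)}$ and of $\eps$, up to $\eps=0$. By \eqref{eq_ell} its derivatives are bounded uniformly in $\lambda$, provided that the $h_k$ and $u_k$ form bounded families. For $(s,t)\in\Gamma$ and $\eps|\rho|\leq\frac\delta2$ let
\[
\tilde\Rc(\eps,\rho,s,t):=\Rc\big(\eps,\rho,s+\eps(\rho-h)\nu,t\big),
\]
so that $\eps^2r^A=\tilde\Rc(\eps,\rho_\eps,s(x,t),t)$. Differentiating the substitution produces only powers of $\rho$. Hence all derivatives of $\tilde\Rc$ decay rapidly in $\rho$, and its Taylor coefficients $\Rc_k$ at $\eps=0$ belong to $C^\infty(\Gamma;\Sc)$.

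\medskip\noindent2. \textbf{The first orders.} Suppose for the moment that $h$ does not depend on $\eps$. As $J$ is radial, $\Rc|_{\eps=0}=L_\lambda\theta+f'(\theta)=0$. For $k\geq1$ we have $\Rc_k=A_\lambda u_k+G_k[h]$, where $G_k[h]$ is a polynomial in $h$ and its derivatives, and involves only $u_1,\dots,u_{k-1}$. To compute $G_1$ and $G_2$ we expand
\[
\Phi=\nu\cdot y+\eps\big(\tfrac12D^2d[y,y]+\nabla h\cdot y\big)+\eps^2\big(\tfrac16D^3d[y,y,y]+\tfrac12D^2h[y,y]\big)+\Oc(\eps^3).
\]
Let $y'$ be the tangential part of $y$. Both $D^2d[y,y]$ and $\nabla h\cdot y$ depend only on $y'$, and $D^2h[\nu,\nu]=0$. The functional $\ell_\lambda$ vanishes on functions that are odd in $y'$. Consequently
\[
\ell_\lambda\big[\tfrac12v(\rho+\nu\cdot y)\,B[y,y]\big]=-(\operatorname{tr}B)\,\tilde K_\lambda v(\rho)\quad\text{for symmetric $B$ with }B[\nu,\nu]=0 .
\]
This yields
\begin{equation}\label{eq_order1}
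\Rc=\eps\big(A_\lambda u_1+\mu\,\partial_td\,\theta'-\Delta d\,\tilde K_\lambda\theta'\big)+\Oc(\eps^2),
\end{equation}
and so $G_1=\Delta d|_\Gamma\,(\mu\theta'-\tilde K_\lambda\theta')$. This is independent of $h$, and orthogonal to $\theta'$ by \eqref{eq_mu}.

At order $\eps^2$, the terms inside $\ell_\lambda$ that are linear in $\nabla h\cdot y$ are odd in $y'$. By \eqref{eq_d}, the substitution $x=s+\eps(\rho-h)\nu$ in \eqref{eq_order1} contributes $(\rho-h)|D^2d|^2\tilde K_\lambda\theta'$. Therefore
\[
G_2[h]=G_2[0]+\mu\,\partial_th\,\theta'-(\Delta h+|D^2d|^2h)\tilde K_\lambda\theta'-|\nabla h|^2\tilde K_\lambda\theta''.
\]
Since $\tilde K_\lambda$ is symmetric and commutes with $\partial_\rho$, we have $\langle\tilde K_\lambda\theta'',\theta'\rangle=0$. Thus
\begin{equation}\label{eq_order2}
\langle G_2[h]-G_2[0],\theta'\rangle=\mu\|\theta'\|^2\big(\partial_th-\Delta h-|D^2d|^2h\big).
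\end{equation}
On $\Gamma$, $\partial_th$ is the normal time derivative and $\Delta h$ is the Laplace-Beltrami operator applied to $h$.

\medskip\noindent3. \textbf{Induction.} Now let $h=\sum\eps^kh_k$. We define $u_1$ by $A_\lambda u_1=-G_1$ and Theorem \ref{th_profile}. Let $2\leq k\leq M+1$, and suppose that $u_1,\dots,u_{k-1}$ and $h_0,\dots,h_{k-3}$ are known. The only further unknown in $\Rc_k-A_\lambda u_k$ is $h_{k-2}$, and it enters only through $G_2$. By \eqref{eq_order2}, the condition $\Rc_k-A_\lambda u_k\perp\theta'$ is a linear parabolic equation
\[
(\partial_t-\Delta-|D^2d|^2)h_{k-2}=F_k\quad\text{on }\Gamma
\]
with a known smooth $F_k$. We solve it with $h_{k-2}|_{t=0}=0$. Then Theorem \ref{th_profile} provides $u_k$ with $\Rc_k=0$ and $u_k|_{\rho=0}=0$.

Each step preserves regularity in $\lambda$. Indeed, the data arise from regular families by differentiation, multiplication, application of $\ell_\lambda$ and integration in $\rho$, cf.~\eqref{eq_ell}. The parabolic operator does not depend on $\lambda$. Finally, if $A_\lambda v_\lambda=F_\lambda$ with $v_\lambda(0)=0$ and a regular family $(F_\lambda)$, then Theorem \ref{th_profile} applies to
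\[
A_\lambda(v_\lambda-v_0)=F_\lambda-F_0-(A_\lambda-A_0)v_0=\Oc(\lambda^2),
\]
and likewise to the derivatives in $(s,t)$.

\medskip\noindent4. \textbf{The remainder.} By Taylor's formula, $\tilde\Rc$ and its first derivatives in $(\rho,s)$ are bounded by $C\eps^{M+2}(1+|\rho|)^{-1}$. This is the first estimate in \eqref{eq_remainder}. By the choice of $u_1$, the bracket in \eqref{eq_order1} equals $(\Delta d(s,t)-\Delta d(x,t))\tilde K_\lambda\theta'$. At $\rho=\rho_\eps+\sigma$ we have $|x-s|\leq C\eps(1+|\rho|)$, so $|\partial_\rho\Rc|\leq C\eps^2$ there. This is the second estimate.
\end{proof}

We define $c^A_{\eps,\lambda}(x,t):=u^A(x,\mu t)$, which satisfies \eqref{eq_shape}. Since $h$ is bounded, Theorem \ref{th_profile} gives $\rho_1>0$ such that for all $|\sigma|\leq1$
\begin{equation}\label{eq_core}
\begin{gathered}
\big||u^A_\sigma|-1\big|\leq b\ \text{ outside }\Gamma(\rho_1\eps),\qquad\partial_\sigma u^A_\sigma\geq C^{-1}\ \text{ in }\Gamma(\rho_1\eps),\\
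-C\eps\leq\partial_\sigma u^A_\sigma\leq C\ \text{ everywhere.}
\end{gathered}
\end{equation}

\subsection{Spectral Estimate}
For the local operator, lower bounds for the spectrum go back to \cite{dMS,Chen94}. Orlandi \cite{Orlandi} studied a related integral operator at a fixed ratio. We argue with a positive supersolution. This gives uniformity in $\lambda$, and it also controls the tangential gradient after smoothing at scale $\eta$.

\begin{Theorem}[\textbf{Spectral Estimate for the Nonlocal Operator}]\label{th_spectral}
Let $\lambda\in(0,\Lambda]$, $\Ac:=\Lc_\eta+\eps^{-2}f''(u^A(\cdot,t))$, and let $S_\eta$ be as in Lemma \ref{th_smoothing}. There are $\overline C,C>0$ such that the form $Q_t(\psi):=\langle\Ac\psi,\psi\rangle+\overline C\|\psi\|^2$ satisfies
\[
\|\psi\|^2+\|\nabla^\eps S_\eta\psi\|^2\leq C\,Q_t(\psi)\quad\text{for all }\psi\in L^2(\T^n).
\]
\end{Theorem}
\begin{proof}
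1. \textbf{A positive supersolution.} Let $\phi_0:=\partial_\sigma u^A_\sigma|_{\sigma=0}$. By \eqref{eq_remainder},
\[
\Ac\phi_0=-\mu\partial_t\phi_0+\Oc(1)=-\eps^{-1}\mu\chi(d)\,\partial_td\,\theta''(\rho_\eps)+\Oc(1).
\]
As $\theta''\perp\theta'$, Theorem \ref{th_profile} provides $v\in\Sc$ with $A_\lambda v=\theta''$. Put $\phi_1:=\mu\chi(d)\,\partial_td\,v(\rho_\eps)$. We have $\Phi(y)=\nu\cdot y+\Oc(\eps)$ in $C^2$, so \eqref{eq_ell} gives $\eps^2\Ac\phi_1=\mu\chi(d)\,\partial_td\,\theta''(\rho_\eps)+\Oc(\eps)$. Hence $|\Ac(\phi_0+\eps\phi_1)|\leq C_0$ for some constant $C_0$. We define
\[
\phi:=\phi_0+\eps\phi_1+\eps^2(C_0+1)/\gamma .
\]
By \eqref{eq_core}, outside $\Gamma_t(\rho_1\eps)$ we have $f''(u^A)\geq\gamma$ and $\Ac\phi\geq1$. Inside, $\phi\geq C^{-1}$ and $\Ac\phi\geq-C$. A nonpositive minimum of $\phi$ would lie outside, and would give $\Ac\phi\leq0$ there. Consequently, for large $\overline C$,
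\begin{equation}\label{eq_phi}
0<\phi\leq C,\qquad\Ac\phi+\overline C\phi\geq1,\qquad\Kc_\eta\phi\leq C\phi .
\end{equation}
The third inequality follows from the second after multiplication by $\eta^2$.

\medskip\noindent2. \textbf{Lower bound.} Write $\psi=\phi w$. By \eqref{eq_ground} and \eqref{eq_phi},
\begin{equation}\label{eq_Q}
Q_t(\psi)\geq\int\phi\,\big(w^2+\tfrac12e\big)\,dx,\qquad e(x):=\frac1{\eta^2}\int J(z)\phi(x+\eta z)|w(x+\eta z)-w(x)|^2\,dz .
\end{equation}
In particular $\|\psi\|^2\leq CQ_t(\psi)$.

\medskip\noindent3. \textbf{The gradient.} Every positive $C^2$-function $y$ on $\R$ satisfies Glaeser's inequality $(y')^2\leq2y\sup|y''|$. We apply it to $\phi$ along the integral curves of the vector fields $P_\eps e_i$. Since $\phi$ is a layer function plus a constant, \eqref{eq_layer} yields $\eps|\nabla\phi|\leq|\nabla^\eps\phi|\leq C\phi^{1/2}$. As $P_\eps$ is Lipschitz and $\eta\leq\Lambda\eps$, we infer
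\[
|P_\eps(x)\nabla\phi(x+\eta z)|^2\leq C\phi(x+\eta z)\quad\text{for }|z|\leq\pi .
\]
Now
\[
\nabla S_\eta\psi(x)=w(x)\,S_\eta\nabla\phi(x)-\frac1\eta\int\nabla k(z)\,\phi(x+\eta z)\big(w(x+\eta z)-w(x)\big)\,dz .
\]
The Cauchy-Schwarz inequality and $k+|\nabla k|\leq CJ$ give $|\nabla^\eps S_\eta\psi|^2\leq C(\Kc_\eta\phi)(w^2+e)$. The claim follows from \eqref{eq_phi} and \eqref{eq_Q}.
\end{proof}

\section{Proof of Theorem \ref{th_conv} (Convergence)}\label{sec_conv}
Let $u(x,t):=c_\eps(x,t/\mu)$ and $\ou:=u-u^A$ for $t\in[0,T_0]$. Then $\mathcal N[u]=0$ and $|u|\leq R_0$.

\medskip\noindent\textit{Ad 1.} We prove the stronger one-sided estimates
\begin{equation}\label{eq_onesided}
\sup_{\T^n\times[0,T_0]}(\pm\ou)_+\leq C\Big(\sup_{\T^n}(\pm\ou(0))_++\eps^M\Big),
\end{equation}
using barriers of the type introduced in \cite{FM,Chen92}. Consider the upper sign and denote the bracket by $m$. Since $\ou$ is bounded, we may assume that $m$ is smaller than a fixed constant. Let
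\[
q(t):=m\big(e^{-\gamma t/(4\eps^2)}+\eps^2C_2e^{C_2t}\big),\qquad\sigma(t):=\frac{C_1}{\mu\eps^2}\int_0^tq\,dt'\leq CC_1me^{C_2t}.
\]
As long as $\sigma\leq1$ and $q\leq b$, estimate \eqref{eq_remainder} gives, with some $\xi\in[u^A_\sigma,u^A_\sigma+q]$,
\[
\mathcal N[u^A_{\sigma(t)}+q(t)]\geq\frac q{\eps^2}\Big(C_1\partial_\sigma u^A_\sigma+f''(\xi)-\frac\gamma4\Big)-C(\eps^M+\sigma).
\]
By \eqref{eq_core} we can fix $C_1$ such that the first bracket is at least $\frac\gamma4$ for small $\eps$. The right-hand side is then at least $(\frac\gamma4C_2-C(1+C_1))me^{C_2t}$, and we fix $C_2$ to make this nonnegative. For small $m$ the conditions $\sigma\leq1$ and $q\leq b$ hold on $[0,T_0]$. Lemma \ref{th_comparison} yields $u\leq u^A_\sigma+q\leq u^A+Cm$. For the lower sign we use $u^A_{-\sigma}-q$.

\medskip\noindent\textit{Ad 2 and 3.} By admissibility there is $\kappa>0$ such that $a+\lambda^2f''\geq3\kappa$ on a neighbourhood of $[-R_0,R_0]$, which contains the values of $u$ and $u^A$. We choose $S_\eta$ for this $\kappa$. Let $p:=\min\{3,2+\frac4n\}$ and
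\[
D(T)^2:=\sup_{t\in[0,T]}\|\ou(t)\|^2+\int_0^TQ_t(\ou)\,dt .
\]
We test $\mathcal N[u]-\mathcal N[u^A]=-r^A$ with $\ou$. Since $|\ou|^3\leq C|\ou|^p$, this gives
\[
\frac\mu2\frac d{dt}\|\ou\|^2+Q_t(\ou)\leq\overline C\|\ou\|^2+\|r^A\|\|\ou\|+\frac C{\eps^2}\|\ou\|_p^p .
\]
We have $\|r^A\|\leq C\eps^{M+\frac12}$ by \eqref{eq_remainder}. Hence Gronwall's lemma shows
\begin{equation}\label{eq_D}
D(T)^2\leq C\eps^{2M+1}+\frac C{\eps^2}\int_0^T\|\ou\|_p^p\,dt .
\end{equation}
The form $Q_t$ does not control $\|\ou\|_p$, because $\Lc_\eta$ is a bounded operator. We therefore use the equation a second time, in the form
\begin{equation}\label{eq_ODE}
\mu\eta^2\partial_t\ou+a\ou+\lambda^2\big(f'(u)-f'(u^A)\big)=\Kc_\eta\ou-\eta^2r^A .
\end{equation}
Testing with $|\ou|^{p-2}\ou$ and using \eqref{eq_ehrling}, we get
\[
\frac{\mu\eta^2}p\frac d{dt}\|\ou\|_p^p+2\kappa\|\ou\|_p^p\leq\big(a\|S_\eta\ou\|_p+\eta^2\|r^A\|_p\big)\|\ou\|_p^{p-1}.
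\]
As $\ou(0)$ and $r^A$ are bounded, $\|\ou(0)\|_p^p+\|r^A\|_p^p\leq C\eps^{2M+1}$. Young's inequality and integration in time yield
\[
\int_0^T\|\ou\|_p^p\,dt\leq C\eta^2\eps^{2M+1}+C\int_0^T\|S_\eta\ou\|_p^p\,dt\leq C\eps^{2M+3}+C\eps^{1-\frac p2}T^{1-\frac\beta2}D(T)^p .
\]
In the last step we used Lemma \ref{th_GN}, Theorem \ref{th_spectral} and H\"older's inequality. By \eqref{eq_D}, the continuous function $y(T):=\eps^{-M-\frac12}D(T)$ satisfies $y(0)\leq R$ and
\[
y(T)^2\leq C_3+C_4\,\eps^{M(p-2)-2}\,T^{1-\frac\beta2}\,y(T)^p,
\]
where we may take $C_3\geq R^2$. If $M>\max\{2,\frac n2\}$, the power of $\eps$ is positive. For small $\eps$ the value $y^2=2C_3$ is then never attained on $[0,T_0]$. If $M=2$ and $n\leq3$, the power of $\eps$ is zero and $\beta=\frac n2<2$, so the same holds on a short interval. In both cases $D(T)\leq C\eps^{M+\frac12}$, which proves \eqref{eq_L2}.

It remains to estimate $v:=\nabla^\eps\ou$. Applying $\nabla^\eps$ to \eqref{eq_ODE} gives
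\begin{align*}
\mu\eta^2\partial_tv+\big(a+\lambda^2f''(u)\big)v={}&\nabla^\eps\Kc_\eta\ou+\mu\eta^2(\partial_tP_\eps)\nabla\ou\\
&-\lambda^2\big(f''(u)-f''(u^A)\big)\nabla^\eps u^A-\eta^2\nabla^\eps r^A .
\end{align*}
By Lemma \ref{th_smoothing} and Theorem \ref{th_spectral},
\[
\|\nabla^\eps\Kc_\eta\ou\|\leq\kappa\|v\|+a\|\nabla^\eps S_\eta\ou\|+C\|\ou\|\leq\kappa\|v\|+CQ_t(\ou)^{\frac12}.
\]
Since $|\nabla^\eps u^A|\leq C$, the other three terms are bounded in $L^2$ by $C\eps\|v\|$, $C\|\ou\|$ and $C\eps^{M+\frac12}$. We test with $v$ and obtain, for small $\eps$,
\[
\kappa\int_0^T\|v\|^2\,dt\leq\eta^2\|\nabla\ou(0)\|^2+CD(T)^2+C\eps^{2M+1}\leq C\eps^{2M+1}.
\]
This implies \eqref{eq_H1} and completes the proof.\hfill$\square$

\section{Proof of Theorem \ref{th_all} (Limit for All Ratios)}\label{sec_all}
A closed set $Z\subset\T^n\times[0,\infty)$ with time slices $Z_t$ is a \emph{weak set flow} if every smooth mean curvature flow of closed embedded hypersurfaces $(\Sigma_t)_{t\in[t_0,t_1]}$, $t_0\geq0$, with $\Sigma_{t_0}\cap Z_{t_0}=\emptyset$ satisfies $\Sigma_t\cap Z_t=\emptyset$ on $[t_0,t_1]$. Among the weak set flows with a given initial set there is one that contains all others, and it is the level set flow. For a smooth region it agrees with the classical evolution as long as the latter exists. See Ilmanen \cite{Ilmanen} and, for Riemannian manifolds, Hershkovits, White \cite[Sections 7 and 8]{HW}.

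Let $\lambda_\eps:=\eta/\eps$. By Lemma \ref{th_generation}, only lower bounds for $c_\eps$ are needed.

\medskip\noindent1. \textbf{The case $\lambda<\lambda_*$.} We pass from smooth to generalized flows in the spirit of \cite{BS}. Let $\mu:=\mu(\lambda)>0$ and $O_0:=\Omega$. For $t>0$ let $O_t$ be the set of all $x$ such that $c_\eps\to1$ uniformly near $(x,t)$. Let $(D_t)_{t\in[0,T_0]}$ be open sets whose boundaries move smoothly by mean curvature, and let $t_0\geq0$. We claim that
\begin{equation}\label{eq_claim}
\overline{D_0}\subset O_{t_0}\quad\Longrightarrow\quad D_{\mu t}\subset O_{t_0+t}\quad\text{for }0<\mu t<T_0 .
\end{equation}
Let $c^A=c^A_{\eps,\lambda_\eps}$ belong to $\Omega_t^+=D_t$ and $M=1$. Lemma \ref{th_generation}, applied from time $t_0$ to a compact neighbourhood of $\overline{D_0}$, and \eqref{eq_shape} give $c_\eps(t_0+t_\eps)\geq c^A(0)-C\eps$. We apply \eqref{eq_onesided} with $\Lambda\in(\lambda,\lambda_*)$ and $R_0=1+b$, and find $c_\eps(t_0+t_\eps+t)\geq c^A(t)-C\eps$. Since $\mu(\lambda_\eps)\to\mu$, \eqref{eq_shape} implies \eqref{eq_claim}.

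Consider $Z':=\{(x,\mu t):t\geq0,\ x\notin O_t\}$. This set is closed: for $t>0$ by definition, and at $t=0$ by \eqref{eq_claim} for shrinking balls. Let $(\Sigma_t)_{t\in[t_0,t_1]}$ be a smooth flow with $\Sigma_{t_0}\cap Z'_{t_0}=\emptyset$, extended slightly beyond $t_1$. The boundary of a thin tubular neighbourhood of $\Sigma_{t_0}$ is a small positive graph over the unit normal bundle of $\Sigma_{t_0}$. By continuous dependence on initial values, its mean curvature flow exists beyond $t_1$ as a small graph over the unit normal bundle of $\Sigma_t$. The graph stays positive by the maximum principle, so it bounds a neighbourhood of $\Sigma_t$. Now \eqref{eq_claim} gives $\Sigma_t\cap Z'_t=\emptyset$. Thus $Z'$ is a weak set flow starting from $\T^n\setminus\Omega$, and $Z'\subset Z$.

\medskip\noindent2. \textbf{The case $\lambda_*\leq\lambda<\infty$.} Let $T>0$ and $x_0\in\Omega$. Choose $r\in(0,\frac12)$ with $\overline{B_{4r}(x_0)}\subset\Omega$. Let $U$ be as in Lemma \ref{th_slow} with $V:=r/T$ and with $F$ to be fixed below. For $t\in[0,T]$ set
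\[
w(x,t):=U(\rho),\qquad\rho:=\frac{4r-Vt-|x-x_0|}\eps .
\]
Then $w=m_+$ on $B_{2r}(x_0)$ and $w=m_-$ outside $\overline{B_{4r}(x_0)}$. For each $x$, $w(x,\cdot)$ is piecewise $C^1$ and can only jump downwards.

If $|x-x_0|\notin[r,5r]$, then $\partial_tw=\Lc_\eta w=0$ and $f'(w)<0$. Otherwise let $e:=(x-x_0)/|x-x_0|$. For $|z|\leq\pi$ we have
\[
|x+\eta z-x_0|\leq|x-x_0|+\eta\,z\cdot e+\frac{\pi^2\eta^2}{2r}.
\]
The function $U$ is nondecreasing, and $K_{\lambda_\eps}U$ has Lipschitz constant at most $3\|j\|_\infty/\lambda_\eps$. Hence $\Kc_\eta w\geq K_{\lambda_\eps}U(\rho)-C\eps$, and so $\eps^2\Lc_\eta w\leq L_{\lambda_\eps}U(\rho)+C_1\eps$, with $C_1$ independent of $F$. For $F:=C_1$, Lemma \ref{th_slow} shows that $w$ is a subsolution.

For small $\eps$ we have $m_\pm\leq\pm1-\eps^2$, so $w(0)\leq c_\eps(t_\eps)$ by Lemma \ref{th_generation}. We conclude that $c_\eps\geq m_+=1-\Oc(\eps)$ on $B_{2r}(x_0)\times[t_\eps,T]$.

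\medskip\noindent3. \textbf{The case $\lambda=\infty$.} Here $|\eps^2\partial_tc_\eps+f'(c_\eps)|\leq C\lambda_\eps^{-2}\to0$. Let $y\in I_+$ and $y<y'<1$. Then $-f'$ has a positive minimum on $[y,y']$. For small $\eps$, $c_{0,\eps}(x)\geq y$ therefore implies $c_\eps(x,t)\geq y'$ for all $t\geq t_\eps$.

\medskip
The statement for the phase $-1$ follows by passing to $-c_\eps$ and $f(-\,\cdot)$.\hfill$\square$

\section{Proof of Theorem \ref{th_exponent} (Optimal Exponent)}\label{sec_exponent}
Let $u^A$ belong to $\lambda=\eta/\eps\leq\Lambda$, and let $\mu=\mu(\lambda)$. For $t\in[0,T_0]$ we have
\begin{equation}\label{eq_difference}
c^A_{\eps,\lambda}(t)-c^A_{\eps,0}(t)=(u^A-c^A_{\eps,0})(\mu t)-\int_{\mu t}^t\partial_tc^A_{\eps,0}(t')\,dt' .
\end{equation}
The families in Theorems \ref{th_profile} and \ref{th_approx} are regular, so $\lambda^{-2}(u^A-c^A_{\eps,0})$ is a layer function. The same is true of $\eps\partial_tc^A_{\eps,0}$. Moreover $C^{-1}\lambda^2\leq1-\mu\leq C\lambda^2$ by Corollary \ref{th_mu}.

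\medskip\noindent1. \textbf{Sufficiency.} Here $\lambda^2\leq R^2\eps^{M+1}$, so $|t-\mu t|\leq C\eps$. The matrices $P_\eps$ at two times in $[\mu t,t]$ differ by $\Oc(\eps)$. Since $\eps|\nabla\psi|\leq|\nabla^\eps\psi|$, the quantities $|\nabla^\eps\psi|$ formed at these times are comparable. Hence \eqref{eq_layer} shows that the difference \eqref{eq_difference} and its $\nabla^\eps$-gradient have $L^2$-norm at most
\[
C\lambda^2\eps^{-\frac12}\leq C\eps^{M+\frac12}.
\]
Thus the hypotheses on the initial values carry over from $c^A_{\eps,0}$ to $c^A_{\eps,\lambda}$, with a larger $R$. In the same way, the estimates for $\ou$ and $\nabla^\eps\ou$ in Section \ref{sec_conv} carry over to $c_\eps-c^A_{\eps,0}$.

\medskip\noindent2. \textbf{Necessity.} First we show that $\eta/\eps\to0$. Otherwise a subsequence has a limit in $(0,\infty]$, with coefficient $\mu_\infty<1$. Theorem \ref{th_all} and \eqref{eq_L2} then give $\Gamma_{\mu_\infty t}=\Gamma_t$ for all $t\in(0,T]$. By iteration $\Gamma_t=\Gamma_0$, which contradicts $H\not\equiv0$.

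Now assertion 1 of Theorem \ref{th_conv} applies. As $|u^A-c^A_{\eps,0}|\leq C\lambda^2$, it yields
\begin{equation}\label{eq_delay}
\|c_\eps(t)-c^A_{\eps,0}(\mu t)\|_\infty\leq C(\lambda^2+\eps^M).
\end{equation}
Fix $t\in(0,T]$ and a nonempty relatively open $\Sigma\subset\Gamma_t$ on which $|\partial_td|=|H|\geq C^{-1}$. The set $E_\eps:=\{s+r\nu:s\in\Sigma,\ |r|<\eps\}$ has measure at least $\eps/C$. On $E_\eps\times[\mu t,t]$ we have
\[
\partial_tc^A_{\eps,0}=\eps^{-1}\partial_td\;\theta_0'\big(d/\eps+\Oc(1)\big)+\Oc(1).
\]
For each $x\in E_\eps$ the first term has a fixed sign, because $\mu\to1$. At times within $\eps$ of $t$, its modulus is at least $1/(C\eps)$. Together with \eqref{eq_delay} this gives
\[
|c_\eps(t)-c^A_{\eps,0}(t)|\geq C^{-1}\min\{1,\lambda^2/\eps\}-C(\lambda^2+\eps^M)\quad\text{on }E_\eps .
\]
By \eqref{eq_L2} we obtain $\min\{1,\lambda^2/\eps\}\leq C(\lambda^2+\eps^M)$. The right-hand side tends to zero, so $\lambda^2\leq C\eps\lambda^2+C\eps^{M+1}$ for small $\eps$. Hence $\lambda^2\leq C\eps^{M+1}$, that is, $\eta\leq C\eps^{\frac{M+3}2}$.\hfill$\square$

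\begin{thebibliography}{99}\footnotesize
\bibitem{AHM} H.~Abels, C.~Hurm, and M.~Moser, \emph{Convergence of the nonlocal Allen-Cahn equation to mean curvature flow}, arXiv:2410.08596.
\bibitem{AB} G.~Alberti and G.~Bellettini, \emph{A nonlocal anisotropic model for phase transitions. Part I: The optimal profile problem}, Math. Ann., 310 (1998), pp.~527--560.
\bibitem{AFSS} T.~Anderson, G.~Faye, A.~Scheel, and D.~Stauffer, \emph{Pinning and unpinning in nonlocal systems}, arXiv:1409.3339.
\bibitem{BS} G.~Barles and P.~E. Souganidis, \emph{A new approach to front propagation problems: theory and applications}, Arch. Rational Mech. Anal., 141 (1998), pp.~237--296.
\bibitem{BC} P.~W. Bates and A.~Chmaj, \emph{An integrodifferential model for phase transitions: stationary solutions in higher space dimensions}, J. Statist. Phys., 95 (1999), pp.~1119--1139.
\bibitem{BFRW} P.~W. Bates, P.~C. Fife, X.~Ren, and X.~Wang, \emph{Traveling waves in a convolution model for phase transitions}, Arch. Rational Mech. Anal., 138 (1997), pp.~105--136.
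\bibitem{Chen92} X.~Chen, \emph{Generation and propagation of interfaces for reaction-diffusion equations}, J. Differential Equations, 96 (1992), pp.~116--141.
\bibitem{Chen94} X.~Chen, \emph{Spectrum for the Allen-Cahn, Cahn-Hilliard, and phase-field equations for generic interfaces}, Comm. Partial Differential Equations, 19 (1994), pp.~1371--1395.
\bibitem{Chen97} X.~Chen, \emph{Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations}, Adv. Differential Equations, 2 (1997), pp.~125--160.
\bibitem{CHL} X.~Chen, D.~Hilhorst, and E.~Logak, \emph{Mass conserving Allen-Cahn equation and volume preserving mean curvature flow}, Interfaces Free Bound., 12 (2010), pp.~527--549.
\bibitem{DOPT} A.~De Masi, E.~Orlandi, E.~Presutti, and L.~Triolo, \emph{Motion by curvature by scaling nonlocal evolution equations}, J. Statist. Phys., 73 (1993), pp.~543--570.
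\bibitem{dMS} P.~de Mottoni and M.~Schatzman, \emph{Geometrical evolution of developed interfaces}, Trans. Amer. Math. Soc., 347 (1995), pp.~1533--1589.
\bibitem{ESS} L.~C. Evans, H.~M. Soner, and P.~E. Souganidis, \emph{Phase transitions and generalized motion by mean curvature}, Comm. Pure Appl. Math., 45 (1992), pp.~1097--1123.
\bibitem{FM} P.~C. Fife and J.~B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal., 65 (1977), pp.~335--361.
\bibitem{FW} P.~C. Fife and X.~Wang, \emph{A convolution model for interfacial motion: the generation and propagation of internal layers in higher space dimensions}, Adv. Differential Equations, 3 (1998), pp.~85--110.
\bibitem{FS} R.~L. Frank and R.~Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal., 255 (2008), pp.~3407--3430.
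\bibitem{HW} O.~Hershkovits and B.~White, \emph{Avoidance for set-theoretic solutions of mean-curvature-type flows}, arXiv:1809.03026.
\bibitem{Ilmanen} T.~Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc., 108 (1994), no.~520.
\bibitem{IS} C.~Imbert and P.~E. Souganidis, \emph{Phasefield theory for fractional diffusion-reaction equations and applications}, arXiv:0907.5524.
\bibitem{KS} M.~A. Katsoulakis and P.~E. Souganidis, \emph{Generalized motion by mean curvature as a macroscopic limit of stochastic Ising models with long range interactions and Glauber dynamics}, Comm. Math. Phys., 169 (1995), pp.~61--97.
\bibitem{Orlandi} E.~Orlandi, \emph{Spectral properties of integral operators in problems of interface dynamics}, arXiv:1411.6896.
\end{thebibliography}
\end{document}
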